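# The light-quark spin in nonrelativistic quarkonium–nucleon scattering

Claude

*Autonomous unpublished manuscript*

**Abstract**

The threshold amplitude for heavy quarkonium on a nucleon is calculated in the limit of large quark mass $m$. The chromoelectric polarizability gives a scattering length of order $m^{-3}$. We show that for every level with nonzero spin there is a term of order $m^{-2}$, proportional to the singlet axial charge of the nucleon and free of model parameters. It is found for all $n\,{}^3S_1$ levels together with its first logarithmic correction. For all levels with $L\ge1$ it is found at leading order, and its sign is proved. As an application, the splitting of the spin-1/2 and spin-3/2 scattering lengths of $J/\psi$ and $\Upsilon$ is estimated.

---

A heavy quarkonium is a small colour dipole, which makes it one of the cleanest probes of the fields inside a hadron. Its low-energy scattering on a nucleon is also one of the few hadronic amplitudes that QCD determines in a controlled limit. It is therefore important to know which property of the nucleon is measured in this limit.

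The accepted answer goes back to Voloshin, Peskin and Bhanot [1]. Two chromoelectric dipole transitions couple the meson to $\vec E^{\,2}$, and the trace anomaly relates this operator to the nucleon mass [2]. Shevchenko [3] derived the amplitude with a nonlocal field correlator. Modelling it with a correlation length $T_g$, he found a charmonium–nucleon scattering length of $0.007$–$0.008$ fm. Later work has refined the polarizability and added magnetic and off-forward terms [4], with the nucleon still described by operators of dimension four or more.

In this picture spin effects are small corrections. The nucleon spin–orbit force of Hoodbhoy [5] vanishes at threshold. The closest earlier result is the hyperfine potential of Eides, Petrov and Polyakov [6], obtained from the dimension-five operator $S_jE_i^a(D_iB_j)^a$. It contains the singlet axial form factor, but its volume integral is zero, so it gives no scattering length at first order. Lattice QCD now gives the two $J/\psi N$ scattering lengths separately [7].

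Here we show that the expansion begins one dimension lower, with the axial current of the light quarks, and we calculate its coefficient. The mechanism has abelian relatives in the nuclear corrections to atomic hyperfine structure, namely the terms of Low and Zemach [8] and the polarizability logarithms of Khriplovich, Milstein and Petrosyan and of Pachucki [9]. The idea of two-boson exchange with a composite source is taken from that work. To our knowledge its role in quarkonium scattering and the results below are new.

We work in pure QCD with massless light quarks and neglect the meson width. The scales are ordered as

$$m\;\gg\;1/r\sim m\alpha_s\;\gg\;|E_n|\sim m\alpha_s^2\;\gg\;\Lambda ,$$

where $\Lambda$ stands for $m_N$ and $T_g^{-1}$. We use the operator product expansion, with the hard, soft and ultrasoft regions (the first three scales) separated in dimensional regularization [10]. The singlet and octet Hamiltonians are $H_{1,8}=p^2/m+V_{1,8}$, with $V_1=-C_F\alpha_s/r$ and $V_8=\alpha_s/(2N_cr)$. We put

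$$\Omega=H_8-E_n\ge|E_n|,\qquad \delta V=V_8-V_1=\frac{N_c\alpha_s}{2r},\qquad \kappa=\frac{C_F}{2N_c}.$$

Brackets denote the average in the meson state, and $\vec S=\vec s_1+\vec s_2$ is the heavy-quark spin.

Let $U$ be the forward interaction energy for particles at rest, normalized to one per unit volume. The scattering length is $l=-m_rU/2\pi$, where $m_r$ is the meson–nucleon reduced mass, and $l>0$ means attraction. In the dipole approximation the amplitude of [3] has the form

$$U=-\frac1{2N_c}\int_0^\infty d\tau\,\langle r_i\,e^{-\Omega\tau}r_j\rangle\,\Delta_{ij}(\tau),\qquad \Delta_{ij}=\langle N|g^2E^a_i(\tau)\Phi^{ab}E^b_j(0)|N\rangle . \tag{1}$$

Here $\tau$ is Euclidean time, $\Phi$ is the parallel transporter, and the vacuum value is subtracted. With $\vec\sigma/2$ the nucleon spin, the general structure is

$$\Delta_{ij}(\tau)=\delta_{ij}\,\Delta(\tau)+i\epsilon_{ijk}\sigma_k\,\Delta_5(\tau). \tag{2}$$

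Only the first term is kept in [3]. It gives the polarizability contribution $U_0\sim m_N\langle r_i\Omega^{-1}r_i\rangle\sim m_N/(m^3\alpha_s^4)$.

Consider now all operators that can appear in $U$. The only gauge-invariant ones of dimension below four are light-quark bilinears. The scalar, pseudoscalar and tensor bilinears break chiral symmetry, so their coefficients vanish with the light masses. The vector current is $C$-odd and the axial charge density is $P$-odd, so neither enters a diagonal amplitude of a meson at rest. There remains the flavour-singlet current

$$\vec J_5=\sum_f\psi_f^\dagger\vec\Sigma\,\psi_f,\qquad \langle N|\vec J_5|N\rangle=\Delta\Sigma\;\vec\sigma .$$

Hence

$$U=\Delta\Sigma\;\vec K\cdot\vec\sigma+U_0+\dots, \tag{3}$$

where $\vec K$ is an axial vector acting on the meson spin states. It has dimension $-2$, so it falls as $m^{-2}$ up to powers of $\alpha_s$. All other terms, including the iteration of the first one, carry further powers of $\Lambda/m$. The anomalous dimension of $\vec J_5$ starts at two loops [11]. Thus $\Delta\Sigma$ has a finite limit at large scales, and its running is beyond our accuracy.

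The coefficient $\vec K$ does not depend on the target, so we compute it on a light quark of vanishing momentum. A colour-singlet operator requires two gluons on the light line. In the field $W=g(A_0^a-\vec\alpha\cdot\vec A^a)T^a$ the second-order action is

$$\int\frac{d\omega\,d^3k}{(2\pi)^4}\;\psi^\dagger\,W'\,\frac{\omega+\vec\alpha\cdot\vec k}{k^2-\omega^2}\,W\,\psi ,$$

where a prime denotes reversal of the frequency and momentum. Using $\alpha_i\alpha_j=\delta_{ij}+i\epsilon_{ijk}\Sigma_k$ and $T^aT^b\to\delta^{ab}/2N_c$, we find that the part containing $\vec J_5$ is

$$\frac{ig^2}{2N_c}\int\frac{d\omega\,d^3k}{(2\pi)^4}\,\frac{\vec J_5\cdot\big[\omega\,\vec A'^a\times\vec A^a-A_0'^a\,\vec k\times\vec A^a-A_0^a\,\vec A'^a\times\vec k\,\big]}{k^2-\omega^2}. \tag{4}$$

This is invariant under $\vec A\to\vec A+\vec k\lambda$, $A_0\to A_0+\omega\lambda$. We may therefore insert the Feynman-gauge field of the heavy pair, $(A_0^a,\vec A^a)=gT_1^a(\rho,\vec j)/(k^2-\omega^2)$, where $\rho$ and $\vec j$ are the singlet–octet transition densities. The colour sum gives $C_F$. After the rotation $\omega=i\nu$,

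$$\vec K=-i\kappa g^4\int\frac{d\nu\,d^3k}{(2\pi)^4}\;\frac{i\nu\,\vec j'\times\vec j-\rho'\,\vec k\times\vec j-\rho\;\vec j'\times\vec k}{(k^2+\nu^2)^3}. \tag{5}$$

The products are time ordered, with an octet propagating between the two factors:

$$X'Y\;\to\;\Big\langle X'\frac1{\Omega+i\nu}Y\Big\rangle+\Big\langle Y\frac1{\Omega-i\nu}X'\Big\rangle . \tag{6}$$

We begin with the ultrasoft region, $k\sim\nu\sim|E_n|$. The singlet–octet vertex there is $-gT_1^a(\vec P\cdot\vec E^a+\vec M\cdot\vec B^a)$, so that

$$\rho=-i\vec k\cdot\vec P,\qquad \vec j=\nu\vec P+i\vec k\times\vec M . \tag{7}$$

After angular averaging, the electric part of the numerator of (5) is $-i\nu(\nu^2+\tfrac23k^2)\,\vec P'\times\vec P$. By (6),

$$(\vec P'\times\vec P)_k\to-2i\nu\,\epsilon_{ijk}\langle P_i^\dagger(\Omega^2+\nu^2)^{-1}P_j\rangle .$$

The momentum integrals are

$$\int\frac{d^3k}{(2\pi)^3}\frac{\nu^2}{(k^2+\nu^2)^3}=\frac1{32\pi|\nu|},\qquad \int\frac{d^3k}{(2\pi)^3}\frac{k^2}{(k^2+\nu^2)^3}=\frac3{32\pi|\nu|}.$$

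What is left is $\int_0^\mu\nu\,d\nu/(\nu^2+\Omega^2)\simeq\ln(\mu/\Omega)$, with $\mu$ the factorization scale. Therefore

$$K^{EE}_k=3\kappa\alpha_s^2\;i\epsilon_{ijk}\Big\langle P_i^\dagger\ln\frac\mu\Omega\,P_j\Big\rangle . \tag{8}$$

At leading order $\vec P=\vec r$. The scale $\mu$ and any constant accompanying the logarithm then drop out, because $\epsilon_{ijk}r_ir_j=0$. The calculation holds for any positive $\Omega$, so comparison with (1) fixes the short-time form of the omitted correlator:

$$\Delta_5(\tau)\simeq-\frac{3C_F\alpha_s^2\,\Delta\Sigma}{\tau},\qquad \tau\Lambda\ll1 . \tag{9}$$

Its $1/\tau$ singularity is the reason why it eventually outweighs $\Delta(\tau)$.

To evaluate (8), let $\Pi_\pm$ project on orbital momentum $L\pm1$. Within the multiplet $L$, rotational symmetry and $\epsilon_{ijk}\hat r_i\hat r_j=0$ give $i\epsilon_{ijk}\hat r_i\Pi_\pm\hat r_j=\pm cL_k$. Let $\vec\nabla_\perp$ be the gradient on the unit sphere. From

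$$\vec L^2\hat r_j=\hat r_j\vec L^2+2\hat r_j-2\nabla_{\perp j}$$

we get $i\epsilon_{ijk}\hat r_i\vec L^2\hat r_j=2L_k$. The two eigenvalues of $\vec L^2$ differ by $2(2L+1)$, so $c=1/(2L+1)$. Let $u$ be the reduced radial function and $\Omega_\ell$ the radial operator in the wave $\ell$. For $L\ge1$ we obtain

$$\boxed{\;\vec K=-3\kappa\,\alpha_s^2(|E_n|)\,\beta_{nL}\,\vec L,\qquad \beta_{nL}=\frac{\langle ru|\ln\Omega_{L+1}-\ln\Omega_{L-1}|ru\rangle}{2L+1}>0 .\;} \tag{10}$$

The positivity is proved as follows. We have $\Omega_{L+1}-\Omega_{L-1}=2(2L+1)/(mr^2)>0$. For $s\ge0$ and $\phi=ru$,

$$\langle\phi|(\Omega_\ell+s)^{-1}|\phi\rangle=\max_\chi\big[2\,{\rm Re}\langle\chi|\phi\rangle-\langle\chi|\Omega_\ell+s|\chi\rangle\big].$$

The maximizer for $\ell=L+1$ is nonzero, and it gives a strictly larger value when used for $\ell=L-1$. The resolvent average is therefore strictly larger for $L-1$. Integrating the difference over $s$ from $0$ to $\infty$ gives $(2L+1)\beta_{nL}$. The proof uses only $\Omega_\ell>0$ and not the form of the potentials.

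Since $\beta_{nL}\sim r^2$, the coefficient (10) is of order $1/m^2$ with no net power of $\alpha_s$. The other contributions, discussed below, are smaller by $\alpha_s$ up to logarithms. For example, at large $N_c$ one has $m\Omega=p^2+\gamma^2$ with $\gamma=mC_F\alpha_s/2n$. Setting $r_i=i\partial/\partial p_i$ gives $\beta_{nL}=2\langle(p^2+\gamma^2)^{-1}\rangle$. The lowest $P$ level has the momentum distribution $p^4dp/(p^2+\gamma^2)^6$, and so $\beta_{21}=7/(6\gamma^2)$.

For $S$ waves the term (10) vanishes. We must then have $\vec K=C\vec S$, and any contribution needs a spin coupling of order $1/m$. The largest one comes from the soft region, $k\sim1/r$, where the multipole expansion cannot be used. The Coulomb and Pauli couplings of the two quarks give

$$\rho=e^{-i\vec k\cdot\vec r/2}-e^{i\vec k\cdot\vec r/2},\qquad \vec j=i\vec k\times\vec M,\qquad \vec M=\frac{\vec s_1e^{-i\vec k\cdot\vec r/2}-\vec s_2e^{i\vec k\cdot\vec r/2}}m .$$

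The convection currents contain no spin and do not contribute to $C$ at order $1/m$. Here $\Omega\ll k$, and $\rho$ commutes with $\vec M$. The two denominators in (6) thus combine into $2\pi\delta(\nu)$, up to relative corrections $\Omega r\sim\alpha_s$. The part of $\rho'\vec M$ even in $\vec k$ is $\vec S\,(1-\cos\vec k\cdot\vec r)/m$, and (5) becomes

$$K_i=\frac{2\kappa g^4}m\,S_j\int\frac{d^3k}{(2\pi)^3}\,\frac{k^2\delta_{ij}-k_ik_j}{k^6}\,\langle1-\cos\vec k\cdot\vec r\,\rangle . \tag{11}$$

The integral converges at both ends. In an $S$ wave the transverse projector averages to $\tfrac23\delta_{ij}$, and

$$\int_0^\infty\frac{dk}{k^2}\Big(1-\frac{\sin kr}{kr}\Big)=\frac{\pi r}4 .$$

With $\langle r\rangle=3n^2/(mC_F\alpha_s)$ we find

$$C_0=\frac{8\pi}3\,\kappa\alpha_s^2\,\frac{\langle r\rangle}m=\frac{4\pi n^2\alpha_s}{N_c\,m^2}. \tag{12}$$

We next show that the remaining regions are of relative order $\alpha_s$, and we extract their logarithms. Count $k\sim m\alpha_s^2$ and $p\sim1/r\sim m\alpha_s$ in the ultrasoft vertices. The dipole $\vec r$ is of size $1/(m\alpha_s)$ and changes the orbital parity. The magnetic dipole $(\vec s_1-\vec s_2)/m$ does not change it, so the two cannot interfere.

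The leading ultrasoft terms are therefore of order $\alpha_s^2/m^2$. They come from two magnetic dipoles, or from $\vec r$ times a spin-dependent vertex of size $\alpha_s/m$ that changes the orbital parity. The octet spin–orbit potential between two dipoles $\vec r$ contributes at the same order, but it gives no $\ln\mu$, again because $\epsilon_{ijk}r_ir_j=0$.

There are three vertices of the required kind. They arise from the first multipole of the Pauli term, from the spin–orbit term of each quark, and from one-gluon exchange between the quarks in an external electric field. Exchange in a magnetic field has the wrong orbital parity. Altogether,

$$\vec M=\frac{\vec s_1-\vec s_2}m-\frac{i(\vec k\cdot\vec r)\,\vec S}{2m},\qquad \vec P=\vec r+\frac{\vec p\times\vec S}{2m^2}+\frac{i\,\delta V}m\,\vec r\times\vec S . \tag{13}$$

The last term has no abelian analogue, so we derive it. Let $\vec y$ be the distance from the antiquark, whose Coulomb field is $a_0^a=gT_2^a/4\pi y$, $\vec e^{\,a}=-\vec\nabla a_0^a$. Take the external field in the gauge $A_0^a=-\vec y\cdot\vec E^a$, $\vec A^a=0$, in which $T_2^a$ does not precess. With $D_\mu=\partial_\mu+igA_\mu$, the Yang–Mills equation for the induced magnetic field is

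$$\vec\nabla\times\vec b^{\,a}=-gf^{abc}\big(a_0^b\vec E^c+A_0^b\vec e^{\,c}\big)=-\alpha_sf^{abc}T_2^b\,\frac{\vec E^c+\hat y\,(\hat y\cdot\vec E^c)}{y}. \tag{14}$$

Its divergence-free solution is $\vec b^{\,a}=-\alpha_sf^{abc}T_2^b\,\vec E^c\times\hat y$. The Pauli energy of the quark in this field, plus the term with the particles interchanged, is

$$\frac{g\alpha_s}m\,f^{abc}T_1^aT_2^b\;\vec E^c\cdot(\hat r\times\vec S).$$

On a singlet $f^{abc}T_1^aT_2^b=-\tfrac i2N_cT_1^c$, which gives the last term of (13).

We now insert (13) into (5). Each of the three resulting contributions is proportional to $\kappa\alpha_s^2\ln(\mu/|E_n|)\,\vec S$, and we list the coefficients.

(i) For two magnetic dipoles the numerator of (5) averages to $\tfrac i3\nu k^2\,\vec M'\times\vec M$. The result is (8) with $\vec P\to\vec M$ and $3\to-1$. Since $i\epsilon_{ijk}M_iM_j=-S_k/m^2$, the coefficient is $1/m^2$.

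(ii) For two electric vertices we use $[r_i,p_j]=i\delta_{ij}$ and $\vec r\times(\vec r\times\vec S)\to-\tfrac23r^2\vec S$. These give

$$i\epsilon_{ijk}\langle P_i^\dagger P_j\rangle=\Big(\frac1{m^2}+\frac{4\langle r^2\delta V\rangle}{3m}\Big)S_k .$$

By (8) the coefficient is $3/m^2+4\langle r^2\delta V\rangle/m$.

(iii) For the interference of $\vec r$ with the second term of $\vec M$, the numerator averages to $\frac{2i}{9m}k^2(k^2+\nu^2)(\vec r\,'\cdot\vec r)\,\vec S$. By (6), $\vec r\,'\cdot\vec r\to\langle r_i\,2\Omega(\Omega^2+\nu^2)^{-1}r_i\rangle$. In dimensional regularization

$$\int\frac{d^3k}{(2\pi)^3}\frac{k^2}{(k^2+\nu^2)^2}=-\frac{3|\nu|}{8\pi},$$

and the discarded linear divergence is already contained in (11). The coefficient is $-\frac8{3m}\langle r_i\Omega r_i\rangle$, where $\langle r_i\Omega r_i\rangle=3/m+\langle r^2\delta V\rangle$.

The sum of the three is

$$C_{\rm us}=\kappa\alpha_s^2\Big[-\frac4{m^2}+\frac{4\langle r^2\delta V\rangle}{3m}\Big]\ln\frac\mu{|E_n|}. \tag{15}$$

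The hard region supplies two known logarithms. The Pauli coupling, and with it (12), is multiplied by $1-(N_c\alpha_s/2\pi)\ln(m/\mu)$ [12]. The box and crossed box on a single heavy quark give the contact term $-(4\kappa\alpha_s^2/m^2)\ln(m/\mu)\,\vec s\cdot\vec J_5$. This is the muonium recoil logarithm [13] multiplied by the colour factor $\kappa$ (see also [14]).

The soft corrections depend on $\mu$ only through $\ln\mu r$, so they contain no large logarithm at $\mu\sim m\alpha_s$. With this choice both $\ln(m/\mu)$ and $\ln(\mu/|E_n|)$ equal $\ln(1/\alpha_s)$ up to constants. We also have

$$\frac{\kappa\alpha_s^2}{m^2}=\frac{C_F\alpha_s}{8\pi n^2}\,C_0,\qquad \frac{4\kappa\alpha_s^2\langle r^2\delta V\rangle}{3m}=\frac{N_c\alpha_s}{4\pi}\,C_0 .$$

Adding all regions, we obtain for the $n\,{}^3S_1$ level

$$\boxed{\;\vec K=\frac{4\pi n^2\alpha_s}{N_c\,m^2}\Big[1-\frac{\alpha_s}\pi\Big(\frac{N_c}4+\frac{C_F}{n^2}\Big)\ln\frac1{\alpha_s}+O(\alpha_s)\Big]\vec S ,\;} \tag{16}$$

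with $\alpha_s$ taken at the scale $m\alpha_s$.

The ingredients of (16) can be checked in three independent ways. First, apply (11) to a point magnetic moment inside a charge distribution of mean radius $r_Z$. This amounts to $\kappa=1$ and $\langle r\rangle\to-r_Z$ in the first form of (12). Dividing by the Fermi interaction $4\pi\alpha\,\vec s\cdot\vec\Sigma/(3m_em)$ gives $-2\alpha m_er_Z$, which is the Zemach correction [8].

Second, give the heavy particles an anomalous moment $\xi$. The Pauli and spin–orbit couplings acquire the factors $1+\xi$ and $1+2\xi$. The $1/m^2$ parts of (i)–(iii) then add up to

$$(1+\xi)^2+3(1+2\xi)-8(1+\xi)=\xi^2-4 .$$

This is the coefficient of the recoil logarithm in hydrogen, $(\xi^2-4)(\alpha^2/m^2)\ln(m/m_e)\,\vec s\cdot\vec\Sigma$ [9, 13]. The dependence on $\xi$ tests the three terms separately.

Third, the nonabelian vertex is tested by the Gerasimov–Drell–Hearn sum rule [15]. Let $\sigma_\pm$ be the cross sections for a gluon of helicity $\pm1$ on a meson with $S_z=1$ along the beam. A colour singlet has no chromomagnetic moment, so $I=\int d\omega\,(\sigma_+-\sigma_-)/2\omega$ should vanish. Absorption at $\omega\sim|E_n|$ gives

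$$I_{\rm abs}=\frac{\pi^2\alpha_s}{N_c}\,i\epsilon_{ijz}\langle P_i^\dagger P_j+M_i^\dagger M_j\rangle=\frac{2\pi^2\alpha_s^2\langle r\rangle}{3m}.$$

The multipole term of $\vec M$ does not interfere for transverse gluons, and the $1/m^2$ terms cancel. Only the last term of (13) survives.

Gluon scattering at $\omega\sim1/r$ contributes at the same order. For a quark spin along the beam, the tree amplitude is $g^2T^a_{\rm adj}T^a$ times

$$\frac{2\omega}{q^2}\,\vec\epsilon\,'^*\!\cdot\vec\epsilon+\frac1m\Big[\frac{2(\vec t\cdot\vec q)(\vec s\cdot\vec q)}{q^2}-\vec t\cdot\vec s\Big],\qquad \vec t=-i\,\vec\epsilon\,'^*\times\vec\epsilon ,$$

up to spin-independent $1/m$ terms. Here $q=2\omega\sin(\theta/2)$. Adding the antiquark and summing over final states, we find that $(\sigma_+-\sigma_-)/2$ per unit solid angle is

$$-\frac{2\alpha_s^2\,\omega\cos\theta}{mq^2}\,\langle1-\cos\vec q\cdot\vec r\,\rangle .$$

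Integration gives $I_{\rm scat}=-2\pi^2\alpha_s^2\langle r\rangle/3m$, which cancels $I_{\rm abs}$.

Let us turn to the scattering lengths. For a vector meson, $\vec S\cdot\vec\sigma$ equals $1$ in the spin-3/2 channel and $-2$ in the spin-1/2 channel. For the ground state with $N_c=3$, equations (3) and (16) give

$$l_{1/2}-l_{3/2}=\frac{2\alpha_s\,m_r\,\Delta\Sigma}{m^2}\Big[1-\frac{25\alpha_s}{12\pi}\ln\frac1{\alpha_s}+O(\alpha_s)\Big], \tag{17}$$

up to powers of $\Lambda/|E_n|$. No polarizability, correlation length or nucleon model enters this formula.

To compare with $U_0$, we use the three-flavour value $\Delta(0)=(2/3)^3\pi^2m_N$ [2, 3] and the $1S$ matrix element $\langle r_i\Omega^{-1}r_i\rangle=\frac{702}{425}ma^4$, with $a=3/(2m\alpha_s)$ [16]. Then $U_0=-351\pi^2m_N/(850\,m^3\alpha_s^4)$, and

$$\frac{C_0\,\Delta\Sigma}{|U_0|}=\frac{3400}{1053\pi}\,\alpha_s^5\,\frac m{m_N}\,\Delta\Sigma . \tag{18}$$

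Since $\alpha_s$ falls only logarithmically, this ratio grows without bound for $\Delta\Sigma\neq0$. The same holds for (10), because the projection of $\vec L$ on the meson spin $\vec J$ is nonzero whenever $L\ge1$ and $J\ge1$. Thus, for every level with $J\ge1$, the polarizability is not the leading term as $m\to\infty$. Moreover, $\vec K\cdot\vec\sigma$ is traceless, so in this limit one of the two spin channels is repulsive.

For numerical estimates we take $\Delta\Sigma=0.33$ [17]. With $m=4.8$ GeV and $\alpha_s=0.35$, equation (17) gives $1.3\times10^{-3}$ fm for $\Upsilon N$. With $m=1.5$ GeV and $\alpha_s=0.5$, it gives $0.016$ fm for $J/\psi N$, about twice the whole scattering length found in [3]. In both cases the logarithm lowers the leading result by about a quarter. The lattice values are $l_{1/2}=0.38(4)$ fm and $l_{3/2}=0.30(2)$ fm [7]. They have the predicted ordering, with a larger but still uncertain difference.

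These numbers are only indicative. We have not computed the nonlogarithmic $O(\alpha_s)$ correction. The condition $|E_n|\gg\Lambda$ also fails for charmonium and is poorly met for bottomonium. When $|E_n|T_g\lesssim1$, the soft term (11) remains valid provided $r\ll T_g$, but the ultrasoft terms become nonperturbative and can exceed it. Finally, the ratio (18) is only about $1\%$ at the $b$ mass, so the dominance over $U_0$ is an asymptotic statement. At physical masses the new term should be sought in the difference (17), to which $U_0$ does not contribute at first order.

The axial term cancels in the average $(l_{1/2}+2l_{3/2})/3$, which is therefore the proper quantity for extracting the polarizability. At first order it also vanishes for a spinless nucleus, so estimates of quarkonium binding in such nuclei are unaffected. Equations (10) and (17) could be tested on the lattice by varying the heavy-quark mass, with $\Delta\Sigma$ measured on the same configurations.
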